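# Cosmological Dynamics of Relativistic MOND without Symmetry: Nonlinear Stability and a Sharp Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The late-time de Sitter phase of the Skordis–Złośnik relativistic theory for MOND is known to attract homogeneous and isotropic solutions. We treat the full field equations, with baryons and radiation, as a dynamical system without any symmetry. For a smooth free function, we show that the stability of an expanding flat background is decided by the sign of

$$\Delta=2K_BH_\infty^2+(2-K_B)H_\infty Q_0+\mathbb F_{\mathcal Y}(0,Q_0)\,Q_0^2 .$$

If $\Delta>0$, every sufficiently small perturbation exists for all future time, passes through the same epochs as the background, and approaches de Sitter space locally. If $\Delta<0$, there are arbitrarily small perturbations that grow to a fixed size. Both cases occur for each of the four standard potentials, and two models with identical Friedmann equations can lie on opposite sides of the threshold.

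## 1 Introduction

Modified Newtonian dynamics (MOND) [1] accounts for many regularities of galaxies without dark matter particles. Its relativistic versions, among them TeVeS [2], have had difficulty with the cosmic microwave background. The theory of Skordis and Złośnik [3], called RMOND or Aether Scalar Tensor theory, addresses this with a scalar and a unit vector field whose energy mimics dust on cosmological scales.

Kashfi and Roshan [4] studied its flat Friedmann–Robertson–Walker (FRW) solutions in phase space. They found a sequence of radiation, matter and de Sitter epochs, the last being a stable fixed point $\mathcal P_3$. Rosa and Zlosnik [5] added spatial curvature and further potentials. In both works the symmetry freezes the vector field. Linear cosmological perturbations were evolved numerically in [3]. On Minkowski space there is a non-propagating mode that grows linearly in time and has negative energy at long wavelengths [6]. The stability of de Sitter space was left open in [6], and again in the Hamiltonian analysis [7]. We know of no existence theorem or nonlinear stability theorem for this theory.

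Here we prove that the stability of $\mathcal P_3$ extends to the full nonlinear equations when $\Delta>0$, and that it fails when $\Delta<0$. We also prove local existence and uniqueness near the background.

The closest results concern other theories. In Einstein-aether theory, the tilt of the vector was studied in [8], and a tachyonic instability caused by a scalar coupling was found in [9]. The well-posed formulation in [10] needs nonzero propagation speeds, whereas RMOND has a mode of zero speed. In general relativity with $\Lambda>0$, future stability is known for vacuum, scalar fields, dust and radiation [11–14].

We borrow several tools. The gauge comes from [12, 13]. The recovery of a derivative by differentiating along a dust flow comes from [13]. Interpolation against a growing high-order norm comes from [15], and symmetrization by a convex energy from [16]. The new ingredients are a symmetric hyperbolic form of the vector–scalar equations, in which the Lagrange multiplier becomes a transported density, and the spectrum of the full fixed point.

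Section 2 gives the field equations and Section 3 the backgrounds. Section 4 states and proves the theorem and applies it to the standard potentials. Section 5 discusses its scope.

## 2 The field equations of RMOND

We use signature $(-+++)$ and put $\kappa=8\pi G$ and $\beta=2-K_B$. The fields are $g_{\mu\nu}$, a future-directed unit vector $A^\mu$ and a scalar $\phi$. With $F=dA$ and $X=d\phi$, define

$$Q=A^\mu X_\mu,\qquad S_\mu=X_\mu+QA_\mu,\qquad \mathcal Y=X^\mu X_\mu+Q^2,\qquad J_\nu=A^\mu F_{\mu\nu}.$$

The action of [3, 4] is

$$\frac1{2\kappa}\int d^4x\sqrt{-g}\,\big[R+2L-\ell(A^\mu A_\mu+1)\big]+S_M,\qquad 
L=-\frac{K_B}{4}F_{\mu\nu}F^{\mu\nu}+\beta J^\mu X_\mu-\frac12\mathbb F(\mathcal Y,Q). \tag{2.1}$$

We have integrated by parts once, so the multiplier $\hat\lambda$ of [4] is related to ours by $\ell=\hat\lambda+\beta\Box\phi$. We write $\mathbb F(0,Q)=2\Lambda-2\mathcal K(Q)$.

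At fixed metric, $\delta L=-\frac12P^{\mu\nu}\delta F_{\mu\nu}-\Pi^\mu\delta X_\mu+f^\mu\delta A_\mu$, where

$$\begin{aligned}
P^{\mu\nu}&=K_BF^{\mu\nu}-\beta(A^\mu X^\nu-A^\nu X^\mu),\\
\Pi^\mu&=-\beta J^\mu+\mathbb F_{\mathcal Y}S^\mu+\tfrac12\mathbb F_QA^\mu,\\
f^\mu&=\beta F^{\mu\nu}X_\nu-(Q\mathbb F_{\mathcal Y}+\tfrac12\mathbb F_Q)X^\mu .
\end{aligned} \tag{2.2}$$

The field equations are

$$\nabla_\mu P^{\mu\nu}+f^\nu=\ell A^\nu,\qquad \nabla_\mu\Pi^\mu=0, \tag{2.3}$$

$$G^\mu{}_\nu=\kappa T^\mu{}_\nu+\Theta^\mu{}_\nu,\qquad 
\Theta^\mu{}_\nu=P^{\mu\lambda}F_{\nu\lambda}+\Pi^\mu X_\nu+(\ell A^\mu-f^\mu)A_\nu+\delta^\mu_\nu L . \tag{2.4}$$

The tensor $\Theta_{\mu\nu}$ is symmetric. By diffeomorphism invariance it is conserved whenever (2.3) holds.

As in [4], the matter consists of two separately conserved perfect fluids. Baryons have density $\rho_m$, velocity $v^\mu$ and no pressure. Radiation has density $\rho_r$, velocity $u^\mu$ and pressure $\rho_r/3$.

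The divergence and the time component of the vector equation give

$$\nabla_\mu(\ell A^\mu-f^\mu)=0, \tag{2.5}$$

$$\ell A^0=f^0+|g|^{-1/2}\partial_i\big(|g|^{1/2}P^{i0}\big). \tag{2.6}$$

So $\ell$ is fixed initially by a Gauss law and is then carried along $A^\mu$ like a dust density.

## 3 The modified Friedmann equations in RMOND

Take $ds^2=-dt^2+a(t)^2d\mathbf x^2$ on $[0,\infty)\times\mathbb T^3$, with $a(0)=1$. The flat torus may have any size. A bar marks background values, and $a$ and $H=\dot a/a$ always refer to the background. With $A^\mu\partial_\mu=\partial_t$, the equations reduce to [3, 4]

$$\mathcal K_Q(\bar Q)=\frac{I_0}{a^3},\qquad 
3H^2=\Lambda+\kappa(\bar\rho_m+\bar\rho_r)+\bar Q\mathcal K_Q-\mathcal K,\qquad 
\bar\ell=\bar Q^2\mathbb F_{\mathcal Y}-\bar Q\mathcal K_Q, \tag{3.1}$$

with $\bar\rho_m\propto a^{-3}$ and $\bar\rho_r\propto a^{-4}$.

**Assumption A.**

1. $K_B>0$, $\Lambda>0$, and $\mathcal K(Q_0)=\mathcal K_Q(Q_0)=0$ for some $Q_0$.
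2. Let $\mathcal I$ be the closed interval between $Q_0$ and $\bar Q(0)$. The function $\mathbb F$ is smooth near $\{0\}\times\mathcal I$, and $\mathcal K_{QQ}>0$ and $\mathbb F_{\mathcal Y}>0$ there.
3. $H(0)>0$, $\bar\rho_m>0$, $\bar\rho_r>0$, and the effective dark matter density is non-negative: $Q_0I_0\ge0$.

Either fluid may also be omitted altogether. The initial time can be any time after the big bang.

Convexity gives $\bar Q\mathcal K_Q-\mathcal K\ge Q_0\mathcal K_Q\ge0$. Hence

$$H\ge H_\infty:=\sqrt{\Lambda/3},\qquad z:=1/a\le e^{-H_\infty t}.$$

All quantities in (3.1) are smooth functions of $z\in[0,1]$, and $\dot z=-Hz$. The endpoint $z=0$ is the de Sitter point $\mathcal P_3$. We set

$$\chi=\mathbb F_{\mathcal Y}(0,Q_0),\qquad \Delta=2K_BH_\infty^2+\beta H_\infty Q_0+\chi Q_0^2,\qquad 
s_\pm=-\frac32H_\infty\pm\sqrt{\frac94H_\infty^2-\frac{\Delta}{K_B}} . \tag{3.2}$$

## 4 RMOND as a dynamical system

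We now drop all symmetry and impose the gauge

$$\Box_gt=-3H(t),\qquad \Box_gx^i=0. \tag{4.1}$$

From here on, components refer to the frame $D_0=\partial_t$, $D_i=a^{-1}\partial_i$ and its dual. Note that $[D_0,D_i]=-HD_i$. Write $g_{\mu\nu}=\eta_{\mu\nu}+h_{\mu\nu}$ and $\rho_r=\bar\rho_re^\zeta$, and let

$$W=(A_i,F_{\mu\nu},X_\mu,v_i,u_i,\zeta),\qquad \omega=W-\bar W,\qquad (\sigma_1,\sigma_2)=(\ell-\bar\ell,\ \rho_m-\bar\rho_m).$$

The time components of $A$, $v$ and $u$ are fixed by normalization. The phase space variable is

$$U=(h,\ Dh,\ DDh,\ \omega,\ D\omega,\ \sigma_1,\ \sigma_2). \tag{4.2}$$

We split it as $U=(Y,U')$, where $Y=(h_{ij},u_i,\zeta)$ and $U'$ contains all other components. In particular, $\dot Y$ is part of $U'$. We write $\|\cdot\|_N$ for the norm of $H^N(\mathbb T^3)$, defined with the derivatives $\partial_i$.

The initial data are the spatial metric $\gamma_{ij}$, the second fundamental form $k_{ij}$, the fields $A_i$, $\phi$, $F_{0i}$, $X_0$, and the fluid variables. They must satisfy the Einstein constraints, with $\ell$ given by (2.6). Such data are plentiful. After any small change of the other data, the constraints can be solved algebraically for $\rho_m$ and $v_i$, because $\bar\rho_m>0$.

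Initially we take unit lapse and zero shift, with time derivatives fixed by (4.1). If $\epsilon$ is the $H^{N+2}$ distance of the data from the background, then $\|U(0)\|_N\le C\epsilon$ for small $\epsilon$.

**Theorem.** *Let Assumption A hold.*

*(i) Suppose $\Delta>0$, and let $0<\alpha<\alpha_*:=\min(H_\infty,-\operatorname{Re}s_+)$. There are $N$, $\epsilon_0>0$ and $C$ such that smooth data with $\epsilon\le\epsilon_0$ have a unique smooth solution in the gauge (4.1) on $[0,\infty)\times\mathbb T^3$. It satisfies*

$$\|Y(t)\|_3\le C\epsilon,\qquad \|U'(t)\|_3\le C\epsilon e^{-\alpha t}. \tag{4.3}$$

*The spacetime is future causally geodesically complete. Uniformly in space,*

$$R_{\mu\nu\lambda\tau}=H_\infty^2(g_{\mu\lambda}g_{\nu\tau}-g_{\mu\tau}g_{\nu\lambda})+O(e^{-\alpha t}).$$

*(ii) Suppose $\Delta<0$. There is $\delta>0$ with the following property. Arbitrarily close to the background data lie data of exact homogeneous solutions for which $|A_1|+|F_{01}|$, measured in the rest frame of the fluids, reaches $\delta$.*

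### 4.1 The evolution equations

Regard $F$ and $X$ as independent unknowns, and evolve $(A_i,F,X)$ by the thirteen equations

$$\begin{gathered}
A^\mu(\nabla_\mu A_\nu-F_{\mu\nu})=0,\qquad i_AdF=0,\qquad i_AdX=0,\\
(\delta^\lambda_\nu+A^\lambda A_\nu)(\nabla_\mu P^{\mu\nu}+f^\nu)=0,\qquad \nabla_\mu\Pi^\mu=0 .
\end{gathered} \tag{4.4}$$

Evolve $\ell$ by (2.5), the fluids by their Euler equations, and the metric by the usual reduction of (2.4) in the gauge (4.1).

Below, $\Phi$ denotes any function that is smooth for $z\in[0,1]$ and vanishes when all its arguments other than $z$ vanish.

**Lemma 1.** *For $|U|$ small, these equations take the form*

$$\begin{aligned}
\mathcal A^\mu D_\mu\omega&=\Phi(z,h,Dh,\omega),\\
w_j^\mu D_\mu\sigma_j&=\Phi(z,U),\qquad w_1=A,\quad w_2=v,\\
g^{\mu\nu}D_\mu D_\nu h&=\mathcal T_1\sigma_1+\mathcal T_2\sigma_2+\Phi(z,h,Dh,\omega).
\end{aligned} \tag{4.5}$$

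*Here $\mathcal A^\mu$ and $\mathcal T_j$ are smooth in $(z,h,\omega)$, the $\mathcal A^\mu$ are symmetric, and $\mathcal A^0$ is uniformly positive. A smooth solution with data as above satisfies (2.3), (2.4) and (4.1).*

*Proof.* In the frame $D_\mu$, the scale factor enters only through $D_i$ and through background quantities. The radiation equations contain $\rho_r$ only through derivatives of $\ln\rho_r$, so they are regular at $z=0$. The stress tensors are algebraic in $(g,W)$ and affine in $\ell$ and $\rho_m$. Subtracting the background therefore gives the form (4.5).

The equations for $v$ and for $(u,\zeta)$ are symmetrizable in the standard way [18]. It remains to symmetrize (4.4).

Freeze the coefficients at a point. Choose an orthonormal frame with $e_0=A$, depending smoothly on $(g,A)$. In this frame put $E_a=F_{0a}$, $B_a=\frac12\epsilon_{abc}F_{bc}$, $p=(E,X_0)$ and $y=(B,X_a)$. Define $\mathsf Dp=(\operatorname{curl}E,\operatorname{grad}X_0)$, and let $\mathsf D^*$ be its formal adjoint. The principal part of (4.4), acting on variations, is

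$$e_0\,\delta A=0,\qquad e_0\,\delta y=\mathsf D\,\delta p,\qquad e_0\,\delta L_p=\mathsf D^*\delta L_y .$$

The variations of $L_p=\partial L/\partial p$ and $L_y=\partial L/\partial y$ include their dependence on $\delta A$. At the frozen value of $A$,

$$L=\tfrac12K_B(E^2-B^2)+\beta E_aX_a-\tfrac12\mathbb F(X_aX_a,X_0).$$

On the background this gives $L_{pp}=\operatorname{diag}(K_B\mathbb 1,\mathcal K_{QQ})$ and $-L_{yy}=\operatorname{diag}(K_B\mathbb 1,\mathbb F_{\mathcal Y}\mathbb 1)$. Both are positive, and they remain so nearby.

Put $\mathsf G=-L_{yy}^{-1}$ and $\mathsf q=(\delta p,-\delta L_y)$. Solving for $\delta y$ gives

$$(\delta L_p,\delta y)=\mathsf N\mathsf q+\mathsf C\,\delta A,\qquad 
\mathsf N=\begin{pmatrix}L_{pp}+L_{py}\mathsf GL_{yp}&L_{py}\mathsf G\\ \mathsf GL_{yp}&\mathsf G\end{pmatrix},$$

for some matrix $\mathsf C$. The matrix $\mathsf N$ is symmetric. It is positive because

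$$\mathsf q\cdot\mathsf N\mathsf q=\mathsf q_1\cdot L_{pp}\mathsf q_1+(\mathsf q_2+L_{yp}\mathsf q_1)\cdot\mathsf G(\mathsf q_2+L_{yp}\mathsf q_1).$$

Since $e_0\delta A=0$, the term with $\mathsf C$ drops out, leaving

$$e_0\,\delta A=0,\qquad \mathsf N\,e_0\mathsf q=\begin{pmatrix}0&-\mathsf D^*\\ \mathsf D&0\end{pmatrix}\mathsf q .$$

The operator on the right is formally skew-adjoint, so its coefficient matrices are symmetric. The map $(\delta A,\delta F,\delta X)\mapsto(\delta A,\mathsf q)$ is invertible and depends smoothly on the state. Pulling back by it gives symmetric $\mathcal A^\mu$. On the background $e_0=D_0$, so $\mathcal A^0>0$ there. By compactness of $[0,1]$, this persists for small $|U|$.

We now propagate the constraints. The forms $dF$ and $dX$ are closed and annihilated by $i_A$. By Cartan's formula they are Lie transported along $A$. They vanish initially, hence always. The form $F-dA$ is then closed, and it is annihilated by $i_A$ by the first equation of (4.4). So $F=dA$ as well. Integrating $\dot\phi=X_0$ gives $X=d\phi$.

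By (4.4), $\nabla_\mu P^{\mu\nu}+f^\nu=\ell'A^\nu$ for some function $\ell'$. This function obeys (2.5) and has the initial value (2.6), so $\ell'=\ell$. Thus (2.3) holds and the total stress tensor is conserved. The usual Bianchi identity argument then propagates (4.1) and yields (2.4) [18]. ∎

### 4.2 Energy estimate and local existence

The densities $\sigma_j$ are one derivative rougher than $\omega$. The ordinary wave estimate for $h$ therefore does not close. The next lemma adapts the method of [13] to two different flows.

**Lemma 2.** *Let $g^{\mu\nu}$ and $w_j^\mu$ be uniformly close to $\eta^{\mu\nu}$ and $\delta^\mu_0$, with $Dg$, $Dw_j$ and $DDw_j$ bounded. If $g^{\mu\nu}D_\mu D_\nu\psi=r_1+r_2$, then $\mathcal E=\|(\psi,D\psi,DD\psi,r_1,r_2)\|_0$ satisfies*

$$\mathcal E(t)\le Ce^{Ct}\mathcal E(0)+C\int_0^te^{C(t-s)}\sum_j\|w_j^\mu D_\mu r_j\|_0\,ds. \tag{4.6}$$

*Proof.* By linearity, split $\psi$ into a solution with source $r_1$ and the given data, and one with source $r_2$ and zero data. It then suffices to treat one source $r$ and one vector $w$.

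Let $\psi'=w^\mu D_\mu\psi$. Commuting gives

$$g^{\mu\nu}D_\mu D_\nu\psi'=w^\mu D_\mu r+O(|DD\psi|+|D\psi|).$$

Apply the basic energy estimate to $\psi$ and $\psi'$, and the transport estimate to $r$. For $\tilde{\mathcal E}=\|(\psi,D\psi,D\psi',r)\|_0$ this gives

$$\tilde{\mathcal E}(t)\le C\mathcal E(0)+C\int_0^t\big(\mathcal E+\|w^\mu D_\mu r\|_0\big)\,ds.$$

The definition of $\psi'$ expresses $D_iD_0\psi$ and $D_0^2\psi$ through $D\psi'$, $D\psi$ and small multiples of $D_iD_j\psi$. The wave equation then reads

$$\sum_iD_iD_i\psi=r+O(|D\psi'|+|D\psi|)+(\text{small})\,D_iD_j\psi .$$

On the torus, $\sum_{ij}\|D_iD_j\psi\|_0^2=\|\sum_iD_iD_i\psi\|_0^2$. Absorbing the small terms gives $\mathcal E\le C\tilde{\mathcal E}$. Gronwall's inequality finishes the proof. ∎

**Proposition 3.**

*(a) There is a constant $C_0$, independent of $N$, with the following property. For each $N\ge3$ there are $\delta_N$ and $C_N$ such that a smooth solution of (4.5) with $\|U\|_3\le\delta_N$ on $[0,T)$ satisfies there*

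$$\|U(t)\|_N\le C_Ne^{C_0t}\|U(0)\|_N. \tag{4.7}$$

*(b) Smooth data for (4.5), given at any $t_1\ge0$ with $\|U(t_1)\|_3$ sufficiently small, have a unique smooth solution on a time interval of fixed length.*

*Proof of (a).* Differentiating (4.5) once gives $\mathcal A^\mu D_\mu(D\omega)=\Phi(z,U)$. It also expresses $D_0U$ as $\Phi(z,U)$ plus smooth multiples of $D_iU$. Since $z\le1$, the Sobolev and Moser inequalities give

$$\|DU\|_{L^\infty}\le C\|U\|_3,\qquad \|DU\|_{N-1}\le C_N\|U\|_N. \tag{4.8}$$

Fix a spatial derivative $\partial^I$ with $|I|\le N$. It commutes with every $D_\mu$. Call a term *admissible* if its $L^2$ norm is at most

$$C\|\partial^IU\|_0+C_N\|U\|_3\|U\|_N,$$

with $C$ independent of $N$.

Every $\partial^I\Phi(z,U)$ is admissible, because the linear part of $\Phi$ has coefficients depending only on $t$. We also use the standard inequality [17]

$$\|[\partial^I,c]\,y\|_0\le C_N\big(\|\partial c\|_{L^\infty}\|y\|_{N-1}+\|\partial c\|_{N-1}\|y\|_{L^\infty}\big).$$

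With (4.8), it shows that $[\partial^I,c]\,y$ is admissible when $c$ is a smooth function of $(z,U)$ and $y$ is $\Phi$ or $D\Phi$. Hence $\partial^I\omega$, $\partial^ID\omega$ and $\partial^I\sigma_j$ solve symmetric hyperbolic equations with admissible sources.

For the metric, apply Lemma 2 to $\psi=\partial^Ih$ with

$$r_1=\partial^I\big(\mathcal T_1\sigma_1+\Phi(z,h,Dh,\omega)\big)-[\partial^I,g^{\mu\nu}]D_\mu D_\nu h,\qquad r_2=\partial^I(\mathcal T_2\sigma_2).$$

By (4.5), both $w_j^\mu D_\mu(\mathcal T_j\sigma_j)$ and $D\Phi(z,h,Dh,\omega)$ have the form $\Phi(z,U)$. The derivative of the commutator is

$$[\partial^I,Dg^{\mu\nu}]D_\mu D_\nu h+[\partial^I,g^{\mu\nu}]DD_\mu D_\nu h,$$

which is admissible. So each $w_j^\mu D_\mu r_j$ is admissible.

The constants in these $L^2$ estimates do not depend on $I$. Summing in squares over $I$, we obtain

$$\|U(t)\|_N\le C_Ne^{Ct}\|U(0)\|_N+\int_0^te^{C(t-s)}(C+C_N\delta_N)\|U(s)\|_N\,ds.$$

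Choose $\delta_N$ with $C_N\delta_N\le1$. Gronwall's inequality gives (4.7) with $C_0=2C+1$.

*Proof of (b).* We iterate, as in [17], starting from $U=0$. At each step, evaluate the coefficients and all $\Phi$ terms of (4.5) on the old iterate. Solve the linear equations for $\omega$ and $\sigma_j$, and then solve for $h$ using the new $\sigma_j$. All iterates are smooth. From the second one onward they have the same value of $U(t_1)$.

Each new $\sigma_j$ is transported by the same old vector $w_j$ that is used in Lemma 2. The proof of (a) therefore applies. While the iterates are small in $H^3$ and $t\le t_1+1$, it gives

$$\|U_{\rm new}(t)\|_N\le C_N\|U(t_1)\|_N+C_N\int_{t_1}^t\big(\|U_{\rm old}\|_N+\|U_{\rm new}\|_N\big)\,ds .$$

It also gives (4.8), with both iterates on the right. For $N=3$, this keeps all iterates small on an interval of fixed length. For larger $N$, it bounds them uniformly on the same interval.

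Differences of iterates satisfy equations of the same form. Their extra sources are linear in the previous difference, with coefficients controlled by (4.8). The extra source in the wave equation involves only the differences of $h$, $Dh$ and $\omega$, so Lemma 2 applies to it. Thus the iteration contracts in $\|U\|_0$ on a short interval. By interpolation, its limit is smooth. The same difference estimate proves uniqueness. ∎

### 4.3 The de Sitter fixed point

Let $n$ be the lapse, $b^i$ the shift, $k=k^i{}_i$ and $E_i=F_{0i}$. Define

$$V=\big(n-1,\ b^i,\ k^i{}_j-H\delta^i_j,\ Q-\bar Q,\ \rho_m-\bar\rho_m,\ A_i,\ E_i,\ F_{ij},\ X_i,\ v_i\big),\qquad \mathcal Z=z\|U\|_{W^{1,\infty}}.$$

**Lemma 4.** *For a solution of the field equations in the gauge (4.1), with $|U|$ small,*

$$|U'|\le C(|V|+\mathcal Z),\qquad \dot V=MV+O(|U||V|+\mathcal Z). \tag{4.9}$$

*The constant matrix $M$ has the eigenvalues listed in Table 1.*

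| Variables | Eigenvalue | Stability |
|---|---|---|
| $X_i,\ v_i$ | $-H_\infty$ | stable |
| $b^i,\ F_{ij}$ | $-2H_\infty$ | stable |
| $Q,\ \rho_m,\ n$, shear | $-3H_\infty$ | stable |
| $k$ | $-6H_\infty$ | stable |
| $(A_i,E_i)$ | $s_\pm$ | stable if $\Delta>0$, unstable if $\Delta<0$ |

*Table 1. Eigenvalues of $\mathcal P_3$ in the full phase space.*

*Proof.* Every term in which $D_i$ acts on a component of $U$ is $O(\mathcal Z)$. So is $z|U|$.

There are two families of exact solutions to compare with. The first is the background, $U=0$, for any $z$. The second solves the equations with their coefficients evaluated at $z=0$. It has $U'=0$ and any small constant $Y$. It is the de Sitter metric $-dt^2+e^{2H_\infty t}\gamma_{ij}dx^idx^j$ with constant $\gamma_{ij}$, together with $\phi=Q_0t$ and a test radiation fluid. Constant $u_i$ and $\zeta$ solve the radiation equations by conformal invariance.

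Up to $O(\mathcal Z)$, the variables $(z,Y,V)$ determine $U'$ smoothly:

- $n$, $b^i$ and $\gamma_{ij}$ give $h_{0\mu}$, and $Q$ gives $X_0$;
- the Gauss law (2.6) gives $\ell$;
- $k^i{}_j$ gives $D_0h_{ij}$, and the gauge (4.1) gives $D_0h_{0\mu}$;
- the system (4.5) gives $D_0\omega$ and $D_0^2h$.

The resulting function vanishes on both families, so it is $O(|V|+z|Y|)$. This proves the first estimate.

Likewise, a smooth function of $(z,U)$ that vanishes on both families equals its linearization at $z=0$, $U=0$, up to $O(|U||U'|+z|U|)$. This applies to $\dot V$, with $\dot\rho_m$ taken from its transport equation, and to each equation used below. So $M$ is found by linearizing at de Sitter space and dropping spatial derivatives. We write $\delta$ for linear perturbations.

*Gauge variables.* Without spatial derivatives, (4.1) reads

$$\dot n=n^2k-3Hn^3,\qquad \partial_t\big(a^2\sqrt{\det\gamma}\;b^i/n\big)=0.$$

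Therefore

$$\delta\dot n=-3H_\infty\delta n+\delta k,\qquad \dot b^i=-2H_\infty b^i.$$

*Conserved quantities.* The equations $dX=0$ and $dF=0$, together with the dust equations, give

$$\dot X_i=-H_\infty X_i,\qquad \dot F_{ij}=-2H_\infty F_{ij},\qquad \dot v_i=-H_\infty v_i,\qquad \delta\dot\rho_m=-3H_\infty\delta\rho_m .$$

The vectors $J$ and $S$ are of first order and orthogonal to $A$, so $J^0$ and $S^0$ are of second order. Thus $\delta\Pi^0=-\mathcal K_{QQ}\delta Q$, and the scalar equation gives

$$\delta\dot Q=-3H_\infty\delta Q.$$

*Expansion and shear.* The ADM evolution equation becomes $\dot k^i{}_j=n(\gamma^{il}R_{lj}-kk^i{}_j)$. By (2.4) and (2.6), $\delta\Theta^0{}_0=-Q_0\mathcal K_{QQ}\delta Q$ and $\delta\Theta^i{}_j=0$. Hence

$$\delta\dot k^i{}_j=-3H_\infty\delta k^i{}_j-H_\infty\delta k\,\delta^i_j+\tfrac12\big(\kappa\,\delta\rho_m+Q_0\mathcal K_{QQ}\delta Q\big)\delta^i_j .$$

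*Tilt.* For later use we linearize this sector at arbitrary $z$. With $S_i=X_i+\bar QA_i$, equations (2.2) and (3.1) give

$$P^{0i}=-K_BE_i-\beta S_i,\qquad f^i-\ell A^i=\beta\bar QE_i-(\bar Q\mathbb F_{\mathcal Y}-\mathcal K_Q)S_i.$$

The shift cancels in both expressions. The identity $F=dA$ and the vector equation become

$$\dot A_i=-HA_i+E_i,\qquad (\partial_t+2H)(K_BE_i+\beta S_i)=\beta\bar QE_i-(\bar Q\mathbb F_{\mathcal Y}-\mathcal K_Q)S_i .$$

Using $\dot X_i=-HX_i$, the second equation is

$$K_B(\dot E_i+2HE_i)=-(\beta H+\bar Q\mathbb F_{\mathcal Y}-\mathcal K_Q)S_i-\beta\dot{\bar Q}A_i. \tag{4.10}$$

At $z=0$, the block $(A_i,E_i)$ has characteristic polynomial

$$(s+H_\infty)(s+2H_\infty)+\frac{Q_0(\beta H_\infty+\chi Q_0)}{K_B}=s^2+3H_\infty s+\frac\Delta{K_B}.$$

Its roots are $s_\pm$. The whole system is block triangular, which gives Table 1. ∎

### 4.4 The stable case: proof of (i)

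Fix $\alpha<\alpha_1<\alpha_2<\alpha_*$. By Table 1, $|e^{Mt}|\le Ce^{-\alpha_2t}$. Choose $\theta\in(0,1)$ and $N>3$ so that

$$H_\infty-\theta C_0\ge\alpha_2,\qquad (1-3/N)\alpha_1-3C_0/N\ge\alpha. \tag{4.11}$$

Such an $N$ exists because $C_0$ does not depend on $N$.

Suppose that $\|U\|_3\le K\epsilon$ on $[0,T)$, where $K\ge1$ is large and $K\epsilon$ is small. The constants below do not depend on $K$ or $T$.

Proposition 3 gives $\|U\|_N\le C\epsilon e^{C_0t}$. Taking a weighted geometric mean of the two bounds on $\|U\|_3$, we find

$$\mathcal Z\le Ce^{-H_\infty t}(K\epsilon)^{1-\theta}(\epsilon e^{C_0t})^\theta\le CK^{1-\theta}\epsilon e^{-\alpha_2t}.$$

At each point of the torus, (4.9) and Duhamel's formula give

$$e^{\alpha_2t}|V(t)|\le CK^{1-\theta}\epsilon(1+t)+CK\epsilon\int_0^te^{\alpha_2s}|V(s)|\,ds .$$

For small $K\epsilon$, Gronwall's inequality and (4.9) yield

$$|V|+|U'|\le CK^{1-\theta}\epsilon e^{-\alpha_1t}.$$

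Interpolating and using (4.11), we obtain

$$\|U'\|_3\le C\|U'\|_0^{1-3/N}\|U'\|_N^{3/N}\le CK^{1-\theta}\epsilon e^{-\alpha t}.$$

Since $\dot Y$ is part of $U'$, integration in time gives $\|Y\|_3\le CK^{1-\theta}\epsilon$. Altogether $\|U\|_3\le C_1K^{1-\theta}\epsilon$.

Choose $K$ with $K^\theta\ge2C_1$, and then choose $\epsilon_0$ small. The assumed bound improves to $K\epsilon/2$. By continuity and Proposition 3(b), the solution exists for all $t\ge0$ and satisfies (4.3).

The curvature is a smooth function of $(z,U)$. It takes the de Sitter value at $z=0$, $U'=0$, so it differs from that value by $O(z+|U'|)$.

Finally, let $p^\mu$ be the tangent of a future-directed causal geodesic with affine parameter $s$. Then $p^0=dt/ds$ and $|p^i|\le Cp^0$, and

$$\frac{dp^0}{ds}=p^\mu p^\nu\nabla_\mu\nabla_\nu t=-H\gamma_{ij}p^ip^j+O(|U'|)(p^0)^2\le Ce^{-\alpha t}(p^0)^2 .$$

Thus $d\ln p^0/dt\le Ce^{-\alpha t}$, and $p^0$ is bounded. Since $t\to\infty$ along an inextendible geodesic, $s\to\infty$ too. ∎

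### 4.5 The unstable case: proof of (ii)

Use proper time and consider

$$ds^2=-dt^2+a_1^2(dx^1)^2+a_2^2\big[(dx^2)^2+(dx^3)^2\big],$$

with $\phi=\phi(t)$, the fluids at rest, and $A$ tilted along $x^1$. Here $F_{ij}=X_i=0$, and (2.6) gives $\ell A^0=f^0$. By (2.4), $\Theta^0{}_i=0$, so the momentum constraint holds identically.

Let $\xi=(A_1,E_1)$ in orthonormal components, and let $\eta=(\dot a_1/a_1,\dot a_2/a_2,Q,\rho_m,\rho_r)$. Near the background trajectory, the evolution equations form a smooth autonomous system for $(\xi,\eta)$. They can be solved for the time derivatives because $K_B\mathcal K_{QQ}\ne0$. The Bianchi identity preserves the Hamiltonian constraint.

The reflection $x^1\to-x^1$ reverses $\xi$ and fixes $\eta$. Therefore

$$\dot\xi=\mathsf M(\eta,\xi)\,\xi,\qquad \dot\eta=\mathsf R(\eta)+O(|\xi|^2).$$

At the de Sitter point $(\eta_\infty,0)$, Section 4.3 shows that $\mathsf M$ has eigenvalues $s_-<0<s_+$. The eigenvalues of $\mathsf R'$ are $-3H_\infty$, $-6H_\infty$ and, for radiation, $-4H_\infty$.

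Let $\xi_\pm$ be eigencoordinates of $\mathsf M(\eta_\infty,0)$. Let $|\cdot|_*$ be a quadratic Lyapunov norm for $\mathsf R'(\eta_\infty)$. Consider the region

$$\mathcal B=\{\,|\eta-\eta_\infty|_*\le\delta_1,\quad |\xi_-|\le|\xi_+|,\quad 0<|\xi_+|\le\delta_1\,\}.$$

For small $\delta_1$, the following hold:

- in $\mathcal B$, $\frac{d}{dt}|\xi_+|\ge\frac12s_+|\xi_+|$;
- where $|\xi_-|=|\xi_+|$, $\frac d{dt}(|\xi_+|-|\xi_-|)\ge(s_+-s_--C\delta_1)|\xi_+|>0$;
- where $|\eta-\eta_\infty|_*=\delta_1$, the derivative of this norm is at most $-c\delta_1+C\delta_1^2<0$.

So every solution entering $\mathcal B$ stays in it until $|\xi_+|=\delta_1$, and this happens in finite time.

Choose $T$ so that the background has $|\eta(T)-\eta_\infty|_*<\delta_1/2$. Choose $\xi_0$ so that the linearized flow on $[0,T]$ maps it to $(\xi_+,\xi_-)=(1,0)$. Take $\xi(0)=\epsilon\xi_0$, and adjust the initial expansion by $O(\epsilon^2)$ to satisfy the Hamiltonian constraint. For every sufficiently small $\epsilon>0$, the solution lies in $\mathcal B$ at time $T$. This proves (ii), with $\delta$ a fixed multiple of $\delta_1$. ∎

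### 4.6 Different potentials

The class considered in [4] is

$$\mathbb F=2\Lambda+\beta\mathcal Y-2\mathcal K(Q)+\sum_{n\ge2}b_n\mathcal Y^n,$$

so $\chi=\beta$. With $\mathsf Z=(Q-Q_0)/\mathcal Z_0$, the four potentials are

$$\kappa_2(Q-Q_0)^2,\qquad \frac{\kappa_2}{4Q_0^2}(Q^2-Q_0^2)^2,\qquad 2\kappa_2\mathcal Z_0^2(\cosh\mathsf Z-1),\qquad 2\kappa_2\mathcal Z_0^2(e^{\mathsf Z^2}-1).$$

Take $\kappa_2>0$, $0<K_B<2$ and $Q_0I_0\ge0$. The quadratic, Cosh and exponential potentials have $\mathcal K_{QQ}>0$ everywhere. The Higgs-like potential has $\mathcal K_{QQ}>0$ on the relevant branch $|Q|\ge|Q_0|$. Assumption A therefore holds for all four, and

$$\Delta=2K_BH_\infty^2+(2-K_B)\,Q_0(H_\infty+Q_0).$$

**Corollary.** *These models are nonlinearly stable whenever $Q_0>0$ or $K_B>2/9$. They are unstable if*

$$K_B<\frac29\qquad\text{and}\qquad\left|\frac{Q_0}{H_\infty}+\frac12\right|<\frac12\sqrt{\frac{2-9K_B}{2-K_B}},$$

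*and stable outside the closure of this region.*

The substitution $(Q,Q_0,I_0)\to(-Q,-Q_0,-I_0)$ leaves $a(t)$ and all density parameters unchanged. Yet for $K_B=1/10$, the model with $Q_0=H_\infty/2$ is stable and the one with $Q_0=-H_\infty/2$ is unstable. No analysis within FRW symmetry can tell them apart.

### 4.7 Comparison with ΛCDM

When $\Delta>0$, the bound (4.3) holds from the initial time onward. The local expansion rate $k/3$ and the density parameters built from it stay within $O(\epsilon)$ of their background values. So whenever the background follows the radiation, matter and de Sitter sequence found in [4], all nearby inhomogeneous solutions follow it too. As in general relativity, the spatial metric and the radiation variables freeze to position-dependent limits, because $\dot Y$ is integrable.

The tilt has no counterpart in ΛCDM, and it can grow for a while. For $X_i=0$, equation (4.10) becomes

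$$\big(\partial_t^2+H\partial_t+m^2\big)(aA_i)=0,\qquad K_Bm^2=\beta(\dot{\bar Q}+H\bar Q)+\bar Q^2\mathbb F_{\mathcal Y}-\bar Q\mathcal K_Q .$$

On Minkowski space this reproduces the vector mass found in [6]. The same combination appears in the longitudinal equation (12) of [3].

Consider the limiting matter era in which $\bar Q\mathcal K_Q=3\Omega_dH^2$ with constant $\Omega_d$, and the other terms in $m^2$ are negligible. The linear equation then has solutions $A_i\propto a^p$ with

$$p=-\frac34\pm\sqrt{\frac1{16}+\frac{3\Omega_d}{K_B}}.$$

One of them grows when $K_B<6\Omega_d$, much like the growing vector mode of TeVeS [19]. This remark plays no part in the proof. It indicates that the constant $C$ in (4.3) can be large.

## 5 Discussion and conclusions

We have extended the stability of the de Sitter point of RMOND from the FRW phase space to the full field equations, and found the threshold at which it fails. In the notation of [6], $\chi=(2-K_B)(1+\lambda_s)$. Thus $0<K_B<2$, $\lambda_s>-1$ and $Q_0\ge0$ imply $\Delta>0$. The torus may be arbitrarily large, so the theorem covers the wavelengths at which the flat-space Hamiltonian is negative. For smooth free functions, this answers the classical stability question raised in [6, 7].

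The result has four limits.

1. It requires $\mathbb F$ to be smooth at $\mathcal Y=0$. This includes the class of [4] and smoothed MOND terms such as $(\mathcal Y+\varepsilon^2)^{3/2}-\varepsilon^3$. It does not include the exact term $\mathcal Y^{3/2}$, and our constants are not uniform in $\varepsilon$.
2. The borderline case $\Delta=0$ is not decided.
3. The perturbations are small and $\epsilon_0$ is not estimated, so collapsed structures are not covered.
4. Stability does not imply agreement with observations. The quadratic potential is stable for $Q_0>0$, although its early history is unacceptable [3, 4].
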